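\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gr}{{\rm gr}}

\begin{document}

\title{\bf Links of powers of prime ideals\\ and their reduction numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Corso and Polini proved that a link $I=J\colon\fp$ of a prime ideal in the singular locus of a Cohen--Macaulay ring satisfies $I^2=JI$. We consider the ideals $I=J\colon\fp^q$, where $J$ is generated by a regular sequence of prescribed orders. We determine the exact range of $q$ in which $I$ must be integral over $J$ and, for every $r$, the exact range in which $I^{r+1}=JI^r$ must hold. The bounds are valid in every Noetherian local ring and, with a shift by one, for powers of arbitrary ideals. For links of powers of the maximal ideal of a Cohen--Macaulay ring we also find the exact range in which the associated graded ring must be Cohen--Macaulay. The last section contains the examples that prove sharpness.
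\end{abstract}

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring and $I$ an ideal of $R$. The depths of the {\em Rees algebra} and of the {\em associated graded ring},
$$
R[It]=\bigoplus_{i\geq 0}I^it^i, \qquad \gr_I(R)=\bigoplus_{i\geq 0}I^i/I^{i+1},
$$
are usually studied through a {\em reduction} of $I$. This is an ideal $J\subset I$ such that $I^{r+1}=JI^r$ for some $r$, or equivalently such that $I$ is integral over $J$. The smallest such $r$ is the {\em reduction number} $r_J(I)$. The best results are available when $r_J(I)$ is small and $J$ is generated by a regular sequence, in which case $I$ is {\em equimultiple}.

Linkage supplies many ideals of this kind. We use the word {\em link} for any colon ideal $J\colon K$ with $J$ generated by a regular sequence. The starting point is the following result of Corso and Polini \cite[Theorem 2.3]{CP1}, proved earlier in the Gorenstein case in \cite{CPV}.

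\medskip

\noindent{\bf Theorem A\ } {\em Let $R$ be Cohen--Macaulay and let $\fp$ be a prime of height $g$ with $R_\fp$ not regular. If $J\subset\fp$ is generated by a regular sequence of length $g$, then $I=J\colon\fp$ satisfies $I^2=JI$.}

\medskip

When $J$ lies deeper in $\fp$ one expects to be able to replace $\fp$ by a power. Conjectures to this effect were made in \cite{CP2} and \cite{PU}, and were settled by Wang \cite[Theorem 1.2]{W}.

\medskip

\noindent{\bf Theorem B\ } {\em Let $\fp$ be a prime of height $g\geq 2$, let $s\geq 2$, and let $J\subset\fp^{(s)}$ be generated by a regular sequence of length $g$. If $R_\fp$ is not regular, or $g\geq 3$, or $J\subset\fp^{(s+1)}$, then $I=J\colon\fp^{(s)}$ satisfies $I^2=JI$.}

\medskip

Integral dependence alone is known in a longer range. The next theorem was proved with test ideals by Watanabe and Yoshida in positive characteristic \cite[Theorem 6.2]{WY}, and was recently transferred to equal characteristic zero by Asgharzadeh \cite[Theorem 1.4]{As}.

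\medskip

\noindent{\bf Theorem C\ } {\em Let $R$ be a Cohen--Macaulay local ring of dimension $g\geq 2$ containing a field, let $s\geq 2$, and let $J\subset\fm^s$ be a parameter ideal. Then $J\colon\fm^{(g-1)(s-1)}$ is integral over $J$. If $R$ is not regular, so is $J\colon\fm^{(g-1)(s-1)+1}$.}

\medskip

Theorem C gives no information on reduction numbers. The problem of estimating them for the ideals $J\colon\fm^q$ is posed by Goto, Kimura, Matsuoka and Phuong \cite[Question 1.1]{GKMP}. They solve it when $\gr_\fm(R)$ is Gorenstein and $J$ is generated by powers of the generators of a minimal reduction of $\fm$. In another direction, \cite{CGHPU} treats ideals $J$ of regular rings that need not be complete intersections. A sequel on integral dependence over non-regular rings is announced there; we are not aware of a published version.

Our main result bounds the reduction number in the whole range. For prime ideals in the singular locus it reads as follows.

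\medskip

\noindent{\bf Theorem \ref{main}\ } {\em Let $R$ be a Noetherian local ring and $\fp$ a prime with $R_\fp$ not regular. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ with $z_i\in\fp^{s_i}$, where $1\leq s_1\leq\cdots\leq s_g=s$. Set
$$
\tau=1+\sum_{i=1}^{g-1}(s_i-1), \qquad I=J\colon\fp^q .
$$
If $1\leq q\leq\tau$, then $J$ is a reduction of $I$, and
$$
I^{r+1}=JI^r \quad\mbox{for every $r\geq 1$ such that}\quad (r+1)q\leq r\tau+s .
$$}

Neither inequality can be relaxed, for any choice of $g,s_1,\ldots,s_g$ and $r$. Whenever one of them fails there is a counterexample in which $R$ is Cohen--Macaulay and $\fp=\fm$ (Theorem~\ref{sharp}).

Theorem A is the case $q=s=1$. For $J\subset\fp^s$ and $g\geq 2$ we obtain $I^2=JI$ for all
$$
q\leq \frac{g(s-1)}{2}+1,
$$
where Theorem B requires $q\leq s$. In Cohen--Macaulay rings this also holds for symbolic powers (Corollary~\ref{symbolic}). For $s<q<\tau$ the largest possible reduction number is exactly $\lceil (q-s)/(\tau-q)\rceil$. For $q=\tau>s$ the link is still integral over $J$, but its reduction number can be arbitrarily large.

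If $\tau$ is lowered by one, Theorem~\ref{main} holds with an arbitrary ideal in place of $\fp$. In particular both assertions of Theorem C are true in mixed characteristic, which completes the answer to \cite[Question 8.1]{WY}.

The theorem is proved in Section 2. In \cite[Section 2]{CP2} the orders of the generators of a link in a regular ring are estimated by comparing a Koszul complex with the Eagon--Northcott resolution of $\fm^q$. We make a comparison of the same kind, but with a graded resolution over a polynomial ring with coefficients in $R$. Such a resolution is available for every ring and every $q$. Section 3 deals with symbolic powers and with the Cohen--Macaulayness of blowup algebras, and Section 4 with sharpness. For standard facts on Koszul complexes and local cohomology we refer to \cite{BH}.

\section{Links of powers in Noetherian local rings}

In this section we prove the main theorem. We first show that the link is generated modulo $J$ by elements with a strong multiplicative property. Dualizing that property gives the inductive step for the bound on the reduction number.

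Throughout the section $R$ is a Noetherian local ring and $\fa$ is a proper ideal, with $\fa^i=R$ for $i\leq 0$. We fix a regular sequence ${\bf z}=z_1,\ldots,z_g$, $g\geq 1$, with
$$
z_i\in\fa^{s_i},\qquad 1\leq s_1\leq\cdots\leq s_g=s,
$$
and write $J=({\bf z})$. Put $\varepsilon=1$ if $\fa$ is radical and $R_\fp$ is non-regular for every minimal prime $\fp$ of $\fa$. Put $\varepsilon=0$ otherwise. We set
\begin{equation}\label{tau}
\tau=\varepsilon+\sum_{i=1}^{g-1}(s_i-1),
\end{equation}
fix $q$ with $1\leq q\leq\tau$, and let
$$
I=J\colon\fa^q,\qquad \delta=\tau-q\geq 0 .
$$
With $\sigma=s_1+\cdots+s_g$ we have
\begin{equation}\label{count}
\sigma-g-q+1+\varepsilon=s+\delta .
\end{equation}

Write $\fa=(x_1,\ldots,x_n)$. Let $T=R[X_1,\ldots,X_n]$ be graded by $T_0=R$ and $\deg X_i=1$, and let $\fn=(X_1,\ldots,X_n)$. Every $R$-module is regarded as an ungraded $T$-module through the evaluation $X_i\mapsto x_i$. Choose forms $Z_i\in T$ of degree $s_i$ that evaluate to $z_i$, and consider the graded $T$-modules
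$$
B^{(m)}=T/\big((Z_1,\ldots,Z_g)+\fn^m\big),
$$
with $B^{(m)}=0$ for $m\leq 0$. We do not assume that ${\bf Z}=Z_1,\ldots,Z_g$ is a regular sequence. Koszul complexes are denoted by $K(-;-)$.

\begin{Lemma}\label{res}
The module $B^{(m)}$ has a graded $T$-free resolution $(L,\partial)$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] If $E$ is an $R$-module and $\kappa\colon L_i\to E$ is $T$-linear, then $\kappa(f)\in\fa^{d-i-m+1}E$ for every $f\in L_i$ of degree $d$.
\item[{\rm (b)}] If $\eta\colon L_g\to R$ is $T$-linear and $\eta\partial=0$, then $\eta(f)\in\fa^{d-g-m+1+\varepsilon}$ for every $f\in L_g$ of degree $d$.
\end{itemize}
\end{Lemma}

\demo
For $m\leq 0$ take $L=0$. Otherwise filter $B=B^{(m)}$ by the submodules $B_{\geq j}$, $0\leq j\leq m-1$. The factor $B_j$ is a module over $T/\fn=R$ concentrated in degree $j$. If $G^{(j)}$ is an $R$-free resolution of it, then $K({\bf X};T)\otimes_RG^{(j)}$, shifted by $j$, is a graded $T$-free resolution of it. The summand $K_l({\bf X};T)\otimes_RG^{(j)}_p$ has homological degree $l+p$ and is generated in degree $l+j$.

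The horseshoe lemma assembles these complexes into a resolution $L$ of $B$ that contains the resolution of $B_{m-1}$ as a subcomplex. The basis elements of $L_i$ have degree at most $i+m-1$. Since a form of degree $d$ evaluates into $\fa^d$, this proves (a), and also (b) when $\varepsilon=0$.

Let $\varepsilon=1$. It suffices to show that $\eta$ maps the basis elements of degree exactly $g+m-1$ into $\fa$. They lie in $K({\bf X};T)\otimes_RG_0^{(m-1)}$, which is a subcomplex of $L$ and a direct sum of copies of $K({\bf X};T)$. So we have to prove that an $R$-linear map $\lambda\colon K_g({\bf x};R)\to R$ with $\lambda\partial=0$ takes its values in $\fa$.

As $\fa$ is radical, we may localize at a minimal prime of $\fa$. Then $\fa$ is the maximal ideal of a non-regular ring of dimension at least $g$. After a change of basis in $K_1$ we may assume that $x_1,\ldots,x_c$ generate $\fa$ minimally and that $x_i=0$ for $i>c$. Here $c>g$. Let $e_A$ be a standard basis element of $K_g$, where $A\subset\{1,\ldots,n\}$ has $g$ elements, and pick $l\leq c$ outside $A$. The equation $\lambda\partial(e_{A\cup\{l\}})=0$ shows that $x_l\lambda(e_A)\in(x_i\mid i\in A)$. By minimality, $\lambda(e_A)$ is not a unit. \QED

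Call an element $a\in I$ {\em special} if $a\in\fa^{s+\delta}$ and the following holds for every $j\geq 0$ and every $R$-module $E$, not necessarily finitely generated, for which $K({\bf z};E)$ is acyclic:
\begin{equation}\label{special}
y\in\fa^jE \ \mbox{ and } \ ay\in JE \quad\Longrightarrow\quad ay\in J\fa^{j+\delta}E .
\end{equation}

\begin{Proposition}\label{rep}
Every $u\in I$ is congruent modulo $J$ to a special element.
\end{Proposition}

\demo
We first construct the element and then verify (\ref{special}).

Let $L$ be the resolution of $B=B^{(q)}$ given by Lemma~\ref{res}. Since $\fa^qu\subset J$, there is a $T$-linear map $B\to R/J$ sending $1$ to the class of $u$. The complex $K({\bf z};R)$ is acyclic, so this map lifts to a $T$-linear chain map $\phi\colon L\to K({\bf z};R)$. The surjection $T/({\bf Z})\to B$ lifts to a degree preserving chain map $\psi\colon K({\bf Z};T)\to L$.

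Let $e$ be the generator of $K_g({\bf Z};T)$, identify $K_g({\bf z};R)$ with $R$, and put
$$
\eta=\phi_g\colon L_g\to R,\qquad f=\psi(e),\qquad a=\eta(f).
$$
Then $\eta\partial=0$, the element $f$ has degree $\sigma$, and
\begin{equation}\label{df}
\partial f=\sum_{i=1}^gZ_if_i,\qquad f_i\in L_{g-1}\ \mbox{ of degree }\ \sigma-s_i .
\end{equation}
By Lemma~\ref{res}(b) and (\ref{count}) we have $a\in\fa^{s+\delta}$. The map $\phi\psi$ and $u$ times the evaluation map $K({\bf Z};T)\to K({\bf z};R)$ agree on $H_0$, so they differ by a homotopy $h$. In homological degree $g$ this gives $a-u=h(\partial e)\in J$.

\medskip

Now let $E$, $j$ and $y$ be as in (\ref{special}), and write $y=\sum_\gamma x^\gamma y_\gamma$, where $y_\gamma\in E$ and $\gamma$ runs over the exponent vectors of degree $j$. Let $L'$ be the resolution of $B'=B^{(q-j)}$ given by Lemma~\ref{res}. Multiplication by $X^\gamma$ on $B$ is the composite of the projection $B\to B'$ and of a map $B'\to B$ of degree $j$. Lift these two maps to homogeneous chain maps $\pi\colon L\to L'$ and $\iota_\gamma\colon L'\to L$. There is then a homotopy $h_\gamma$, homogeneous of degree $j$, with
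$$
X^\gamma\cdot{\rm id}_L=\iota_\gamma\pi+\partial h_\gamma+h_\gamma\partial .
$$
Evaluate at $f$, apply $\eta$, multiply by $y_\gamma$ and sum over $\gamma$. In view of (\ref{df}) we obtain
\begin{equation}\label{two}
ay=\sum_\gamma\eta\iota_\gamma(\pi f)\,y_\gamma+\sum_{i=1}^gz_i\sum_\gamma\eta(h_\gamma f_i)\,y_\gamma .
\end{equation}
The element $h_\gamma f_i\in L_g$ has degree $\sigma-s_i+j$. By Lemma~\ref{res}(b) and (\ref{count}), $\eta$ maps it into $\fa^{s+\delta-s_i+j}\subset\fa^{j+\delta}$. Hence the second sum in (\ref{two}) lies in $J\fa^{j+\delta}E$.

The first sum equals $\chi_g(\pi f)$, where $\chi$ is the $T$-linear chain map
$$
\chi=\sum_\gamma\phi\iota_\gamma\otimes y_\gamma\colon\ L'\longrightarrow K({\bf z};R)\otimes_RE=K({\bf z};E).
$$
The induced map $B'\to E/JE$ sends $1$ to the class of $uy$. This class is zero, because $ay\in JE$ and $a-u\in J$. As $K({\bf z};E)$ is acyclic, $\chi$ is null homotopic. As $K_{g+1}({\bf z};E)=0$, it follows that $\chi_g=\kappa\partial$ for some $T$-linear map $\kappa\colon L'_{g-1}\to E$. Thus
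$$
\chi_g(\pi f)=\sum_{i=1}^gz_i\,\kappa(\pi f_i).
$$
By Lemma~\ref{res}(a), $\kappa(\pi f_i)\in\fa^{N}E$ with
$$
N=(\sigma-s_i)-(g-1)-(q-j)+1=j+\delta+(s-s_i)+(1-\varepsilon)\geq j+\delta .
$$
So the first sum in (\ref{two}) lies in $J\fa^{j+\delta}E$ as well. \QED

The next proposition is the dual form of (\ref{special}).

\begin{Proposition}\label{step}
Let $a$ be special, let $k\geq 1$ and $j\geq 0$, and let $w\in J^k\colon\fa^{j+\delta}$. Then there exists $w'\in R$ with $w'-w\in J^k$ and $aw'\in J^{k+1}\colon\fa^j$.
\end{Proposition}

\demo
Let $H=H^g_J(R)$. For $c\in R$ and $\beta\in{\mathbb N}^g$, denote by $[c]_\beta\in H$ the class of the fraction $c/(z_1^{\beta_1+1}\cdots z_g^{\beta_g+1})$. Multiplication by $z_i$ lowers $\beta_i$ by one if $\beta_i>0$, and kills $[c]_\beta$ if $\beta_i=0$. In particular, for $|\beta'|=|\beta|$ the element $[cz^{\beta'}]_\beta$ equals $[c]_0$ if $\beta'=\beta$ and is zero otherwise. Since ${\bf z}$ is a regular sequence, $c\mapsto[c]_0$ induces an isomorphism $R/J\simeq 0\colon_HJ$. For every $l\geq 0$ we have
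\begin{equation}\label{powers}
c\in J^{l+1}\quad\Longleftrightarrow\quad [c]_\beta=0\ \mbox{ for all $\beta$ with $|\beta|=l$}.
\end{equation}
The implication from left to right is clear. For the converse, induction on $l$ gives $c\in J^l$, say $c=\sum_{|\beta|=l}c_\beta z^\beta$. Then $[c_\beta]_0=[c]_\beta=0$, so that every $c_\beta$ is in $J$.

We claim that
\begin{equation}\label{dual}
a\,(0\colon_HJ\fa^{j+\delta})\ \subset\ a\,(0\colon_HJ)+(0\colon_H\fa^j).
\end{equation}
Let $E={\rm Hom}_R(H,{\mathbb E})$, where ${\mathbb E}$ is the injective hull of the residue field. As $H^i_J(R)=0$ for $i\neq g$, the Koszul cohomology of $H$ is
$$
H^i({\bf z};H)\simeq{\rm Ext}^i_R(R/J,H)\simeq{\rm Ext}^{g+i}_R(R/J,R),
$$
which vanishes for $i>0$. Dualizing, we see that $K({\bf z};E)$ is acyclic. Moreover, an element of $E$ vanishes on $0\colon_H{\mathfrak c}$, for an ideal ${\mathfrak c}$, if and only if it belongs to ${\mathfrak c}E$. This follows by dualizing the exact sequence $0\to 0\colon_H{\mathfrak c}\to H\to H^{\oplus p}$ given by $p$ generators of ${\mathfrak c}$.

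Suppose that (\ref{dual}) fails. Then there are $\xi\in 0\colon_HJ\fa^{j+\delta}$ and $y\in E$ such that $y(a\xi)\neq 0$ and $y$ vanishes on the right hand side of (\ref{dual}). The last condition means that $y\in\fa^jE$ and $ay\in JE$. By (\ref{special}) we get $ay\in J\fa^{j+\delta}E$, whence $y(a\xi)=(ay)(\xi)=0$. This contradiction proves the claim.

Let $|\beta|=k$. Since $\fa^{j+\delta}w\subset J^k$, (\ref{powers}) shows that $J\fa^{j+\delta}$ kills $[w]_\beta$. By (\ref{dual}) there is $c_\beta\in R$ such that $\fa^j$ kills $a([w]_\beta-[c_\beta]_0)$. Put
$$
w'=w-\sum_{|\beta|=k}c_\beta z^\beta .
$$
Then $[w']_\beta=[w]_\beta-[c_\beta]_0$ whenever $|\beta|=k$, and (\ref{powers}) yields $\fa^jaw'\subset J^{k+1}$. \QED

\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring and $\fa$ a proper ideal. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ with $z_i\in\fa^{s_i}$, where $1\leq s_1\leq\cdots\leq s_g=s$. Let $\tau$ be as in {\rm (\ref{tau})}, let $1\leq q\leq\tau$, and set $I=J\colon\fa^q$. Then:
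\begin{itemize}
\item[{\rm (a)}] $I\subset J+\fa^{\tau+s-q}$ and $\fa^qI=\fa^qJ$, and $J$ is a reduction of $I$;
\item[{\rm (b)}] $J^k\cap I^{k+1}=J^kI$ for every $k\geq 1$;
\item[{\rm (c)}] $I^{r+1}=JI^r$ for every $r\geq 1$ such that $(r+1)q\leq r\tau+s$.
\end{itemize}
\end{Theorem}

\demo
Let $N$ be the ideal generated by the special elements. Then $N\subset\fa^{s+\delta}$, and $I=J+N$ by Proposition~\ref{rep}.

(a) The first inclusion is now clear. Applying (\ref{special}) with $E=R$ and $j=q$ we get $\fa^qN\subset\fa^qJ$, so that $\fa^qI=\fa^qJ$. Hence $\fa^qI^k=\fa^qJ^k$ for all $k$, and in particular $z_1^qR[It]\subset R[Jt]$. Since $z_1$ is a regular element, $R[It]$ is a finite $R[Jt]$-module. Thus $J$ is a reduction of $I$.

(b) This is the argument of \cite[Theorem 2.2]{CP1}. If $w=\sum_{|\beta|=k}c_\beta z^\beta$ lies in $I^{k+1}$, then $\fa^qw\subset J^{k+1}$. The monomials $z^\beta$ form a basis of $J^k/J^{k+1}$ over $R/J$. Therefore $\fa^qc_\beta\subset J$, that is, $c_\beta\in I$.

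(c) For $k\geq 1$ set
$$
q_k=\max\{q-(k-1)\delta,\ 0\},\qquad W_k=I^k\cap(J^k\colon\fa^{q_k}).
$$
We show by induction on $k$ that
\begin{equation}\label{induction}
I^k=JI^{k-1}+W_k .
\end{equation}
This holds for $k=1$, since $W_1=I$. If it holds for $k$, then multiplying by $I=J+N$ gives
\begin{equation}\label{next}
I^{k+1}=JI^k+NW_k .
\end{equation}
Let $a$ be special and let $w\in W_k$. Since $q_{k+1}+\delta\geq q_k$, Proposition~\ref{step} provides $w'$ with $w'-w\in J^k$ and $aw'\in J^{k+1}\colon\fa^{q_{k+1}}$. Then $w'\in I^k$, so $aw'\in W_{k+1}$, while $a(w-w')\in J^kI\subset JI^k$. This proves (\ref{induction}) for $k+1$.

The inequality $(r+1)q\leq r\tau+s$ says that $q\leq s+r\delta$, so $q_r\leq s+\delta$. Thus $N\subset\fa^{q_r}$, and by (b)
$$
NW_r\subset J^r\cap I^{r+1}=J^rI\subset JI^r .
$$
The assertion now follows from (\ref{next}) with $k=r$. \QED

\section{Symbolic powers and blowup algebras}

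In this section we draw two consequences of Theorem~\ref{main}. The first one requires the $z_i$ to lie only in symbolic powers of a prime ideal, and it contains Theorem B.

\begin{Corollary}\label{symbolic}
Let $R$ be a Noetherian local ring and $\fp$ a prime of height $g$. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ with $z_i\in\fp^{(s_i)}$, where $1\leq s_1\leq\cdots\leq s_g=s$. Define $\tau$ by {\rm (\ref{tau})}, with $\varepsilon=0$ if $R_\fp$ is regular and $\varepsilon=1$ if it is not. Let $1\leq q\leq\tau$ and $I=J\colon\fp^{(q)}$.
\begin{itemize}
\item[{\rm (a)}] If $R$ is Cohen--Macaulay, then $J$ is a reduction of $I$.
\item[{\rm (b)}] Assume that $R$ is Cohen--Macaulay or that $J\subset\fp^{(q)}$. If $2q\leq\tau+s$, then $I^2=JI$.
\end{itemize}
\end{Corollary}

\demo
Theorem~\ref{main} applies to $R_\fp$ and its maximal ideal.

(a) As before, it is enough to show that $z_1^qI^k\subset J^k$ for all $k$. This can be checked at the associated primes $\fq$ of $R/J^k$, all of which have height $g$. For $\fq=\fp$ it follows from Theorem~\ref{main}(a). For $\fq\neq\fp$ we have $I_\fq=J_\fq$.

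(b) Consider the $\fp$-primary ideal $K=(J+\fp^q)R_\fp\cap R$, which contains $J$ and $\fp^{(q)}$. We have $IK\subset J$. Indeed, if $J\subset\fp^{(q)}$ then $K=\fp^{(q)}$, and if $R$ is Cohen--Macaulay the inclusion is checked at the associated primes of $R/J$ as in (a). Hence $I=J\colon K$.

Since $\tau+s-q\geq q$, Theorem~\ref{main}(a) gives $I_\fp\subset K_\fp$ and
$$
(IK)_\fp=(IJ+\fp^qJ)_\fp\subset(JK)_\fp .
$$
The only associated prime of $R/K$ and of $J/JK\simeq(R/K)^g$ is $\fp$. Therefore $I\subset K$ and $IK=JK$. It follows that $I^2\subset J$ and $KI^2\subset J^2$. If we write an element of $I^2$ as $\sum c_iz_i$, then $Kc_i\subset J$, so that $c_i\in I$. \QED

For the second consequence, let $R$ be Cohen--Macaulay of dimension $g\geq 1$ and let $I$ be an $\fm$-primary ideal having a parameter ideal $J$ as a reduction. By \cite[Corollary 2.7]{VV}, the ring $\gr_I(R)$ is Cohen--Macaulay if and only if
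\begin{equation}\label{vv}
J\cap I^{k+1}=JI^k\quad\mbox{for all }k\geq 1 .
\end{equation}
If this holds and $r_J(I)<g$, then $R[It]$ is Cohen--Macaulay \cite[Remark 3.10]{GS}.

\begin{Corollary}\label{blowup}
In the situation of {\rm Theorem~\ref{main}}, assume that $R$ is Cohen--Macaulay of dimension $g$ and that $3q\leq 2\tau+s$. Then $\gr_I(R)$ is Cohen--Macaulay. If $g\geq 2$, so is $R[It]$.
\end{Corollary}

\demo
Theorem~\ref{main} gives $J\cap I^2=JI$ and $I^3=JI^2$, so (\ref{vv}) holds. For $g\geq 3$ we have $r_J(I)\leq 2<g$. For $g=2$ we have $q\leq\tau\leq s$, hence $2q\leq\tau+s$ and $r_J(I)\leq 1$. \QED

\section{On the sharpness of the bounds}

We now show that, for primes in the singular locus, each inequality in Theorem~\ref{main} and Corollary~\ref{blowup} is necessary for all values of the parameters. The example for part (a) below is of a familiar type (see \cite[Theorem 1.2]{GKMP}). For parts (b) and (c) we use parameters in a Veronese ring whose initial forms are not a regular sequence.

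\begin{Theorem}\label{sharp}
Let $1\leq s_1\leq\cdots\leq s_g=s$ and $q,r\geq 1$ be integers, and put $\tau=1+\sum_{i<g}(s_i-1)$. In each of the following cases there exist a non-regular Cohen--Macaulay local ring $(R,\fm)$ of dimension $g$ and a parameter ideal $J=(z_1,\ldots,z_g)$ with $z_i\in\fm^{s_i}$ such that $I=J\colon\fm^q$ has the stated property.
\begin{itemize}
\item[{\rm (a)}] If $q>\tau$: the ideal $I$ is not integral over $J$.
\item[{\rm (b)}] If $q\leq\tau$ and $(r+1)q>r\tau+s$: one has $I^{r+1}\neq JI^r$.
\item[{\rm (c)}] If $q\leq\tau$ and $3q>2\tau+s$: the ring $\gr_I(R)$ is not Cohen--Macaulay.
\end{itemize}
\end{Theorem}

\demo
Let $\Bbbk$ be any field.

(a) Take $R=\Bbbk[\![y_1,\ldots,y_g,w]\!]/(w^2)$ and $z_i=y_i^{s_i}$. Then $\fm^{\tau+s}\subset J$, so $y_g^{s-1}\in I$. Passing to the quotient $\Bbbk[\![y_g]\!]$ shows that this element is not integral over $J$.

\medskip

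(b) With $\delta=\tau-q$ the hypothesis reads
\begin{equation}\label{room}
s+(r+1)\delta\leq\tau-1 .
\end{equation}
In particular $\tau\geq q>s$, which forces $g\geq 3$ and $s_{g-1}\geq 2$. Put $m=s_{g-1}$ and $n=r+1$, and let
$$
R=\Bbbk[\![y_1,\ldots,y_{g-2},\,v^n,v^{n-1}w,\ldots,w^n]\!]\ \subset\ S=\Bbbk[\![y_1,\ldots,y_{g-2},v,w]\!].
$$
The ring $R$ is Cohen--Macaulay of dimension $g$, it is not regular, and it is a direct summand of $S$ as an $R$-module.

The monomial $y_1^{s_1-1}\cdots y_{g-2}^{s_{g-2}-1}$ has degree $\tau-m$. By (\ref{room}) it is divisible by a product $\mu\mu_0\cdots\mu_r$ of monomials with
$$
\deg\mu=s-m+1\geq 1,\qquad \deg\mu_0=\cdots=\deg\mu_r=\delta .
$$
Set $c=w^{n(m-1)-1}\mu$ and
$$
z_i=y_i^{s_i}\quad(i\leq g-2),\qquad z_{g-1}=w^{nm},\qquad z_g=vc+v^{nq}.
$$
These elements form a system of parameters of $R$. We have $z_i\in\fm^{s_i}$ for all $i$, since $vc\in\fm^s$ and $v^{nq}\in\fm^q\subset\fm^s$.

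Let $C=\Bbbk[y_1,\ldots,y_{g-2},w]/(z_1,\ldots,z_{g-1})$, an Artinian ring. Then $A=R/(z_1,\ldots,z_{g-1})$ is a subring of $C[\![v]\!]\subset C(\!(v)\!)$. The image $z$ of $z_g$ is a unit of $C(\!(v)\!)$, because $c$ is nilpotent. Consider the $A$-module $W=z^{-1}IA\subset C(\!(v)\!)$. Since $IA=zA\colon_A\fm^q$ and $v^{nq}\in\fm^q$, we have
$$
W=\{\theta\in C(\!(v)\!)\mid \fm^q\theta\subset A\ \mbox{ and }\ vc\,\theta\in A\}.
$$

Let $\overline{C}=C/(0\colon_Cc)$. The condition $vc\,\theta\in C[\![v]\!]$ shows that the image of $W$ in $\overline{C}(\!(v)\!)$ is contained in $v^{-1}\overline{C}[\![v]\!]$. Hence
\begin{equation}\label{pole}
\mbox{the image of $W^r$ in $\overline{C}(\!(v)\!)$ is contained in $v^{-r}\overline{C}[\![v]\!]$.}
\end{equation}

We claim that $\theta_i=v^{-1}w\mu_i$ belongs to $W$ for $i=0,\ldots,r$. First, $vc\,\theta_i=w^{n(m-1)}\mu\mu_i\in A$. Next, $\fm^q$ is generated by the monomials $\nu=v^lw^{np-l}y^\gamma$ with $p+|\gamma|=q$ and $0\leq l\leq np$. If $l>0$, then $\nu\theta_i$ is the image of a monomial of $R$. If $l=0$, then $\nu\theta_i=0$. Indeed, $w^{np}y^\gamma\mu_i\neq 0$ in $C$ would imply
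$$
\tau=p+(|\gamma|+\delta)\leq(m-1)+(\tau-m)=\tau-1 .
$$
This proves the claim.

Now $\theta_0\cdots\theta_r=v^{-r-1}w^{n}\mu_0\cdots\mu_r$, and
$$
c\,w^{n}\mu_0\cdots\mu_r=w^{nm-1}\mu\mu_0\cdots\mu_r\neq 0\quad\mbox{in } C .
$$
By (\ref{pole}) we conclude that $\theta_0\cdots\theta_r\notin W^r$. Choose $u_i\in I$ with image $z\theta_i$ in $A$. Since $JI^rA=z^{r+1}W^r$, we obtain $u_0\cdots u_r\notin JI^r$.

\medskip

(c) Carry out the construction of (b) with $r=2$. In view of (\ref{vv}) it suffices to show that $u_0u_1u_2\in J$, that is, $z^2\theta_0\theta_1\theta_2\in A$. We have $z^2\in(vc)^2+v^{nq}A$. The product $(vc)^2\theta_0\theta_1$ is a multiple of $w^{2n(m-1)}$, which is zero because $m\geq 2$. Finally, $v^{nq}\theta_0\theta_1\theta_2=v^{nq-3}w^3\mu_0\mu_1\mu_2$ lies in $A$. \QED

\begin{Example}{\rm
If $q=\tau>s$, then part (b) applies to every $r$. The first instance is $g=3$, $s_1=s_2=s_3=2$, $q=3$. For $n\geq 2$ let
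$$
R=\Bbbk[\![y,v^n,v^{n-1}w,\ldots,w^n]\!],\qquad J=(y^2,\ w^{2n},\ yvw^{n-1}+v^{3n})\subset\fm^2 .
$$
By Theorem~\ref{main}, $r_J(J\colon\fm^2)\leq 1$ and $J\colon\fm^3$ is integral over $J$. On the other hand, $r_J(J\colon\fm^3)\geq n$.}
\end{Example}

\begin{Remark}{\rm
When $\varepsilon=0$, the condition $q\leq\tau$ for integral dependence and the condition $2q\leq\tau+s$ for $I^2=JI$ are sharp as well. Take $R=\Bbbk[\![y_1,\ldots,y_g]\!]$, $\fa=\fm$ and $z_i=y_i^{s_i}$, so that $\fm^{\tau+s}\subset J$ and $\fm^{\tau+s-1}\not\subset J$. If $q>\tau$, then $y_g^{s-1}\in I$. If $q\leq\tau$ and $2q>\tau+s$, then $I^2$ contains $\fm^{2(\tau+s-q)}$, which is not contained in $J$. We do not claim that Theorem~\ref{main}(c) is optimal when $\varepsilon=0$ and $r\geq 2$.}
\end{Remark}

\end{document}
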